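\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\bn}{\mathbf n}
\newcommand{\bbk}{\overline{\mathbf k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Coalescence Exponent for Finite Geodesics\\ in Exponential Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

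\begin{abstract}
In this note we give a short, self-contained proof of a theorem of L.~Zhang on directed last passage percolation with i.i.d.\ exponential weights: two geodesics that start about $k^{2/3}$ apart and end at $(n,n)$ are still disjoint at distance $Rk<n$ with probability of order $R^{-2/3}$. The original proof rests on random matrix estimates and on a bound for the number of disjoint geodesics. Ours uses only the stationary model and a comparison with random walks. Such comparisons have so far lost a logarithmic factor. We avoid the loss by making the comparison twice, in two independent slabs.
\end{abstract}

\section{Introduction}

Planar first and last passage percolation are expected to belong to the KPZ universality class \cite{KPZ}, in which a geodesic of length $n$ wanders by about $n^{2/3}$. Geodesics that start close together and head the same way tend to merge, and since the work of Newman \cite{New} this has been a central tool in the study of these models. The wandering exponent suggests that two geodesics starting $k^{2/3}$ apart merge after a distance of order $k$. For directed last passage percolation with exponential weights, the tail of this distance is known.

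For semi-infinite geodesics, Pimentel \cite{Pim} bounded the tail from below by duality, and Basu, Sarkar and Sly \cite{BSS} showed that the distance exceeds $Rk$ with probability of order $R^{-2/3}$. For geodesics with a common endpoint $(n,n)$ they proved a polynomial upper bound. L.~Zhang \cite{Zha} then showed that the order is $R^{-2/3}$ whenever $n>Rk$. Both sharp results depend on a bound of Basu, Hoffman and Sly \cite{BHS} for the number of disjoint geodesics crossing a box. The proof of that bound combines tail estimates for Wishart eigenvalues, the negativity of the Tracy--Widom mean, a chaining argument for passage times between segments, and the BK inequality with an entropy count.

A second approach starts from the stationary version of the model \cite{BCS}. In this way Sepp\"al\"ainen and Shen \cite{SS} recovered the semi-infinite estimate, with an extra factor $(\log R)^{2/3}$ in the upper bound. Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS2} treated finite geodesics with $n>(Rk)^5$ by comparing them with semi-infinite ones. Logarithms also appear in related estimates, and \cite{Shen} points to the bound of \cite{BHS} as the ingredient needed to remove them. More recently, coalescence has been studied in the scaling limit, the directed landscape, through RSK isometries \cite{DS} and covariance identities \cite{RZ}.

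In this note we prove Zhang's theorem, in its full range, by the second approach. None of the inputs of \cite{BHS} is used. Section~\ref{s:main} derives the theorem from one known proposition about the stationary model. The appendix proves that proposition from elementary properties of the exponential distribution, so the whole argument needs nothing beyond textbook probability.

\subsection{Notations, main result, and proof ideas}

Let $\{\xi_v\}_{v\in\Z^2}$ be independent $\Exp(1)$ weights, where $\Exp(\alpha)$ is the exponential law of rate $\alpha$. For $u\le v$ in the coordinatewise order, let $T_{u,v}$ be the largest total weight of an up-right path from $u$ to $v$, both endpoints included. The almost surely unique maximizer is the \emph{geodesic} $\Gamma_{u,v}$.

We call $d(v)=v_1+v_2$ the \emph{time} of $v=(v_1,v_2)$, and $x(v)=v_1-v_2$ its \emph{position}. The words \emph{left} and \emph{right} refer to smaller and larger position. Let $\LL_t=\{v\in\Z^2:d(v)=t\}$. For an up-right path $\gamma$, we write $\gamma(t)$ for the position of its vertex on $\LL_t$. Let $\cC^{u,u';v}$ be the earliest common vertex of $\Gamma_{u,v}$ and $\Gamma_{u',v}$. For $n,k\in\Z_+$, put $\bn=(n,n)$ and $\bbk=(\lfloor k^{2/3}\rfloor,-\lfloor k^{2/3}\rfloor)$. The letters $C,c$ denote positive universal constants that may change from line to line.

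\begin{theorem}[{\cite[Theorem 1.1]{Zha}}]\label{t:main}
There are universal constants $C_1,C_2,R_0>0$ such that for all $k,n\in\Z_+$ and $R>R_0$ with $n>Rk$,
\[
C_1R^{-2/3}<\PP\big[d(\cC^{\bbk,-\bbk;\bn})>Rk\big]<C_2R^{-2/3}.
\]
\end{theorem}

We describe the idea of the upper bound, which is the difficult half. Let $r=\lfloor Rk\rfloor$. As in \cite{BSS,Zha}, we take about $R^{2/3}$ translates of the pair of geodesics. If $N$ of these pairs have not coalesced by time $r$, the task is to show that $\E N\le C$.

On each line $\LL_t$ with $t\le r$, the translates occupy at least $N$ vertices. So we count the vertices on the middle line of a slab that are used by geodesics crossing the slab. Outside an exceptional event, such a vertex forces two independent random walks to stay negative for about $r^{2/3}$ steps. This has probability about $r^{-1/3}\cdot r^{-1/3}$, and there are about $r^{2/3}$ candidates. After paying for the exceptional event, one finds that the count exceeds $K$ with probability at most about $K^{-1}\log K$, which just fails to be summable.

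The new observation is that $N\ge K$ forces the count to be at least $K$ in each of two disjoint slabs. The two counts are independent, so the tail gets squared and becomes summable. Even a tail of $K^{-2/3}$ for one slab is enough.

The other ideas come from earlier work. The family of translates and the rotation argument for the lower bound are Zhang's. We repeat them, with a shorter proof of the transversal fluctuation estimate that they need. The comparison with two independent random walks is due to \cite{BBS1,SS}. Independence of disjoint slabs is also used in \cite{BHS}, where it is applied to passage times rather than to the count itself.

\section{Stationary comparison and two slabs}\label{s:main}

\subsection{Preliminaries}

By uniqueness, two geodesics with two common vertices agree between them. Also, two up-right paths cannot exchange sides without meeting. Hence geodesics are \emph{ordered}: if $\gamma(t)\le\gamma'(t)$ at two times, then the same holds at all times in between.

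Let $\Lambda\subset\Z^2$ be a finite rectangle. By its \emph{boundary} we mean its south and west sides. A \emph{height function} on $\Lambda$ is a function $h$ such that
\begin{equation}\label{e:rec}
h(v)=\xi_v+\max\{h(v-e_1),h(v-e_2)\}\qquad\text{for all $v$ off the boundary.}
\end{equation}
Thus $h(v)$ is determined by the boundary values and the weights $\xi_y$ with $y\le v$. The \emph{backward path} $\pi_v$ starts at $v$ and repeatedly steps to the maximizer in \eqref{e:rec}, with a fixed rule for ties. Backward paths merge when they meet, so they are ordered. Iterating \eqref{e:rec} gives, for $y\le v$ off the boundary,
\begin{equation}\label{e:super}
h(v)-h(y)\ge T_{y,v}-\xi_y,\qquad\text{with equality if }y\in\pi_v,
\end{equation}
and shows that backward paths are geodesics. In this section $\Lambda$ is always taken so large that all vertices and path segments under discussion are off the boundary.

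We first recall the standard path crossing inequality.

\begin{lemma}\label{l:cross}
Let $h$ be a height function, let $z,z'\in\LL_t$ with $z$ to the left of $z'$, and let $u\le z,z'$. If $\pi_{z'}(d(u))\le x(u)$, then
\[
h(z')-h(z)\le T_{u,z'}-T_{u,z}.
\]
If $\pi_z(d(u))\ge x(u)$, then the reverse inequality holds.
\end{lemma}

\begin{proof}
In the first case $\pi_{z'}$ must meet $\Gamma_{u,z}$, say at $y$. Then
$h(z')-h(z)\le T_{y,z'}-T_{y,z}\le T_{u,z'}-T_{u,z}$.
The first inequality is \eqref{e:super}. The second holds because $T_{u,z}=T_{u,y}+T_{y,z}-\xi_y$ and $T_{u,z'}\ge T_{u,y}+T_{y,z'}-\xi_y$. The other case is the mirror image.
\end{proof}

The next proposition collects what we need from the stationary model. Part (a) is from \cite{BCS}, part (b) from \cite{FS,BBS1,Shen}, and part (c) from \cite{EJS}. A complete proof is in the appendix. Let $\mu_\eps$ be the law of $A-B$, where $A\sim\Exp(\frac12+\eps)$ and $B\sim\Exp(\frac12-\eps)$ are independent.

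\begin{proposition}\label{p:stat}
For every $0<\eps\le\frac1{10}$ and every $\Lambda$, there is a pair of random height functions $(h^-,h^+)$, with boundary values jointly independent of the weights, such that the following hold.
\begin{enumerate}
\item[(a)] On each line $\LL_t$, the function $h^-$ read from left to right is a random walk with step law $\mu_\eps$. So is $h^+$ read from right to left.
\item[(b)] For each $z\in\LL_t\cap\Lambda$, the increments of $h^+$ along $\LL_t$ to the left of $z$ are independent of the increments of $h^-$ along $\LL_t$ to the right of $z$.
\item[(c)] Let $t\in\Z_+$ and $v,v-(t,t)\in\Lambda$. With probability at least $1-Ce^{-c\eps^3t}$, the first $t$ steps of the backward path of $h^-$ from $v$ take it to the left by an amount in $[\eps t,8\eps t]$. The same holds for $h^+$, with right in place of left.
\end{enumerate}
\end{proposition}

The reflection $(v_1,v_2)\mapsto(-v_2,-v_1)$ reverses time and preserves positions. It yields a \emph{reversed} pair $(\tilde h^-,\tilde h^+)$, which satisfies \eqref{e:rec} with $v+e_1,v+e_2$ in place of $v-e_1,v-e_2$. Lemma~\ref{l:cross} and Proposition~\ref{p:stat} hold for this pair, with forward paths in place of backward paths.

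Transversal fluctuations are bounded by trapping a geodesic between two forward paths, in the manner of \cite{BBS2,BF}.

\begin{lemma}\label{l:fluc}
Let $0<w\le t\le2n$ with $t\in\Z$, and let $u\in\LL_0$ and $v\in\LL_{2n}$ satisfy $|x(u)|,|x(v)|\le w/20$. Then $\PP[\,|\Gamma_{u,v}(t)|>w\,]\le Ce^{-cw^3/t^2}$.
\end{lemma}

\begin{proof}
Take $\eps=w/(10t)$, and let $\pi$ be the forward path of $\tilde h^+$ from $u$. Apply Proposition~\ref{p:stat}(c) with $2n$ steps and with $t$ steps. With probability at least $1-Ce^{-cw^3/t^2}$,
\[
\pi(2n)\ge x(u)+2n\eps\ge x(v)\qquad\text{and}\qquad\pi(t)\le x(u)+8\eps t\le w.
\]
Then $\Gamma_{u,v}(t)\le\pi(t)\le w$ by ordering. The other side is symmetric.
\end{proof}

\subsection{Proof of the main result: translation and two slabs}

For $s,w\in\Z_+$, let $X_{s,w}$ be the number of vertices $y\in\LL_s$ with $|x(y)|\le w$ that lie on $\Gamma_{u,v}$ for some $u\in\LL_0$ and $v\in\LL_{2s}$ with $|x(u)|,|x(v)|\le w$. A geodesic does not depend on the weights at its endpoints. So $X_{s,w}$ is a function of the weights strictly between $\LL_0$ and $\LL_{2s}$.

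\begin{proposition}\label{p:count}
Suppose that $s^{2/3}\le w\le s/50$, and let $\theta=w^3/s^2$. Then for all $K>0$,
\[
\PP[X_{s,w}\ge K]\le C\theta/K+Ce^{-c\theta}.
\]
\end{proposition}

We prove this in the next subsection, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Throughout, $R_0$ is taken large enough. Let $a=\lfloor k^{2/3}\rfloor$ and $r=\lfloor Rk\rfloor$. Then $R_0-1<r<n$, and $r^{2/3}/a$ is of order $R^{2/3}$. For $i\ge0$, define
\[
u_i=(2i-1)\bbk,\qquad v_i=\bn+2i\bbk,\qquad \gamma_i=\Gamma_{u_i,v_i},\qquad\gamma_i'=\Gamma_{u_{i+1},v_i}.
\]
Note that $x(u_i)=(4i-2)a$ and $x(v_i)=4ia$. By ordering, $\gamma_i\le\gamma_i'\le\gamma_{i+1}$.

Let $\cE_i=\{\gamma_i(r)\ne\gamma_i'(r)\}$. These two geodesics end at the same vertex, so $\cE_i$ is the event that they are disjoint up to time $r$. In particular $\cE_0$ is the event in the theorem. By translation invariance, all the $\cE_i$ have the same probability $p$.

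\medskip\noindent\emph{Lower bound.}
Let $\cF_i=\{\gamma_i'(r)\ne\gamma_{i+1}(r)\}$. These two geodesics start at the same vertex, so on $\cF_i$ they also differ at the later time $2n-r$. The half-turn about $(u_1+v_0)/2$ exchanges $u_1$ with $v_0$, sends $v_1$ to $u_0$, and sends $\LL_{2n-r}$ to $\LL_r$. It preserves the law of the weights, so
\[
\PP[\cF_i]=\PP[\cF_0]\le\PP[\gamma_0'(2n-r)\ne\gamma_1(2n-r)]=\PP[\cE_0]=p.
\]
By Lemma~\ref{l:fluc}, there is a universal $\lambda\ge1$ such that $\PP[|\gamma_0(r)|>w]\le\frac14$ for $w=\lambda r^{2/3}$. Take $m=\lceil w/a\rceil\le CR^{2/3}$. Since $\gamma_m(r)$ has the law of $\gamma_0(r)+4ma$, and $4ma>2w$,
\[
\tfrac12\le\PP[\gamma_0(r)\ne\gamma_m(r)]\le\sum_{i=0}^{m-1}\big(\PP[\cE_i]+\PP[\cF_i]\big)\le2mp.
\]
Thus $p\ge cR^{-2/3}$.

\medskip\noindent\emph{Upper bound.}
Let $s=\lfloor r/4\rfloor$, and now take $m=\lfloor s^{2/3}/(80a)\rfloor\ge cR^{2/3}$. Then $|x(u_i)|,|x(v_i)|\le s^{2/3}/20$ for $0\le i\le m$. Let $N$ be the number of events among $\cE_0,\dots,\cE_{m-1}$ that occur. Since $\E N=mp$, it suffices to show that $\E N\le C$.

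Fix an integer $1\le K\le m$, and put $w=\lceil K^{1/9}s^{2/3}\rceil$. Since $K\le s^{2/3}$, we have $w\le2s^{20/27}\le s/50$. Also $\theta=w^3/s^2$ lies in $[K^{1/3},8K^{1/3}]$. Let $\cS$ be the event that
\[
|\gamma_i(t)|\le w\qquad\text{for all }0\le i\le m\text{ and }t\in\{0,s,2s,3s,4s\}.
\]
By ordering it is enough to check $i=0$ and $i=m$, so Lemma~\ref{l:fluc} gives $\PP[\cS^c]\le Ce^{-cK^{1/3}}$.

On $\cE_i$ we have $\gamma_i(t)<\gamma_{i+1}(t)$ for all $t\le r$. So if $N\ge K$, the paths $\gamma_0,\dots,\gamma_m$ occupy at least $K$ vertices of $\LL_s$ and at least $K$ vertices of $\LL_{3s}$. If $\cS$ also occurs, then $X_{s,w}\ge K$ and $X_{s,w}'\ge K$, where $X'_{s,w}$ is the same count for the slab between $\LL_{2s}$ and $\LL_{4s}$. The two counts have the same law, and they are independent because they use disjoint sets of weights. By Proposition~\ref{p:count},
\[
\PP[N\ge K]\le\PP[X_{s,w}\ge K]^2+\PP[\cS^c]\le\big(CK^{-2/3}\big)^2+Ce^{-cK^{1/3}}.
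\]
Summing over $1\le K\le m$ gives $\E N\le C$.
\end{proof}

\subsection{Intersections with the middle line}

We need a classical estimate for random walks, which has a quick proof for our step law.

\begin{lemma}\label{l:walk}
Let $S$ be a random walk from $0$ with step law $\mu_\eps$, where $0<\eps\le\frac1{10}$. For $w\in\Z_+$,
\[
q:=\PP[S_1,\dots,S_w\le0]\le C(\eps+w^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $M_i=\min_{0\le l\le i}S_l$. By lack of memory, given that step $i$ produces a new minimum, $M_{i-1}-M_i$ has law $\Exp(\frac12-\eps)$, whose mean exceeds $1$. Reversing the order of the first $i$ steps, we get for $i\le w$
\[
\E[M_{i-1}-M_i]\ge\PP[S_i<M_{i-1}]=\PP[S_1,\dots,S_i<0]\ge q.
\]
Summing over $i$ and using Doob's inequality,
$wq\le\E[-M_w]\le w|\E S_1|+2\sqrt{w\Var S_1}\le C(\eps w+\sqrt w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Let $\eps=4w/(s-1)\le\frac1{10}$. Take a pair $(h^-,h^+)$ and a reversed pair $(\tilde h^-,\tilde h^+)$ with this parameter and with independent boundary values. We use $h^\pm$ on $\LL_s$ and $\tilde h^\pm$ on $\LL_{s+1}$. These restrictions depend on disjoint sets of weights, so the two pairs are independent there.

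Let $\cG$ be the following event. From every vertex of $\LL_s$ with position in $[-3w,3w]$, the backward path of $h^-$ meets $\LL_0$ at a position $\le-w$, and that of $h^+$ meets $\LL_0$ at a position $\ge w$. Moreover, the same holds for the forward paths of $\tilde h^-$ and $\tilde h^+$ from $\LL_{s+1}$ to $\LL_{2s}$. By ordering, only four extreme paths need to be checked. Since $\eps(s-1)=4w$, Proposition~\ref{p:stat}(c) gives $\PP[\cG^c]\le Ce^{-c\theta}$.

For each $j\in\Z$, exactly one lattice edge between $\LL_s$ and $\LL_{s+1}$ has endpoints at positions $j$ and $j+1$, in some order. Call these endpoints $y_j\in\LL_s$ and $z_j\in\LL_{s+1}$, and set
\[
F^\pm(j)=h^\pm(y_j)+\tilde h^\pm(z_j).
\]
From $j$ to $j+1$, one endpoint stays fixed and the other moves to the next vertex of its line. So by Proposition~\ref{p:stat}(a) and (b), for each $j$ the sequences
\[
\big(F^-(j+i)-F^-(j)\big)_{1\le i\le w}\qquad\text{and}\qquad\big(F^+(j-i)-F^+(j)\big)_{1\le i\le w}
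\]
are independent random walks with step law $\mu_\eps$. Let $\cA_j$ be the event that all terms of both sequences are $\le0$. Then $\PP[\cA_j]=q^2$.

Suppose that $\cG$ occurs, and consider a vertex counted by $X_{s,w}$. The corresponding geodesic $\Gamma_{u,v}$ leaves it along an edge $(y_j,z_j)$ with $|j|\le w+1$. For $|i-j|\le w$, the vertices $y_i$ and $z_i$ have positions in $[-3w,3w]$. Hence $u\le y_i$ and $z_i\le v$, and
\[
F(i)=T_{u,y_i}+T_{z_i,v}
\]
is the largest weight of a path from $u$ to $v$ through the $i$-th edge. In particular $F(i)\le F(j)$. Applying Lemma~\ref{l:cross} to each of the two terms of $F$, we get for $1\le i\le w$
\begin{align*}
F^-(j+i)-F^-(j)&\le F(j+i)-F(j)\le0,\\
F^+(j-i)-F^+(j)&\le F(j-i)-F(j)\le0.
\end{align*}
So $\cA_j$ occurs. Different vertices give different indices $j$. By Lemma~\ref{l:walk}, and since $\theta\ge1$,
\[
\E[X_{s,w}\mathbf 1_{\cG}]\le\sum_{|j|\le w+1}\PP[\cA_j]=(2w+3)q^2\le C(w\eps^2+1)\le C\theta.
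\]
Markov's inequality and the bound on $\PP[\cG^c]$ complete the proof.
\end{proof}

\appendix

\section{Stationary height functions}

This appendix proves Proposition~\ref{p:stat}. We begin with the Burke property, following \cite{BCS}.

\begin{lemma}\label{l:burke}
Let $A,B,Y$ be independent exponential variables with rates $\alpha,\beta,\alpha+\beta$. Then
\[
\big(Y+(A-B)^+,\ Y+(B-A)^+,\ \min\{A,B\}\big)
\]
has the same law as $(A,B,Y)$.
\end{lemma}

\begin{proof}
The variable $\min\{A,B\}$ has law $\Exp(\alpha+\beta)$ and is independent of $A-B$. So the law of $(A-B,\min\{A,B\},Y)$ is unchanged when the last two entries are swapped. It remains to note that $A=\min\{A,B\}+(A-B)^+$ and $B=\min\{A,B\}+(B-A)^+$.
\end{proof}

We write lattice edges as $(y,y')$ with $y\le y'$, and call $\Delta h=h(y')-h(y)$ the \emph{increment} of $h$ on the edge. A height function is \emph{$\rho$-stationary} if its boundary increments are independent of each other and of the weights, with rate $\rho$ on horizontal edges and $1-\rho$ on vertical edges. Its \emph{dual weights} are
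\[
\hat\xi_v=\min\{h(v-e_1),h(v-e_2)\}-h(v-e_1-e_2),\qquad v\text{ off the boundary}.
\]
A \emph{staircase} is a path with steps $e_1$ and $-e_2$ from the northwest corner $o$ of $\Lambda$ to the southeast corner.

\begin{lemma}\label{l:stair}
Let $h$ be $\rho$-stationary and let $P$ be a staircase. The increments of $h$ along $P$ and the dual weights on or below $P$ are mutually independent. The increments are exponential, with rate $\rho$ on horizontal edges and $1-\rho$ on vertical edges.
\end{lemma}

\begin{proof}
The claim holds when $P$ is the boundary. Any other staircase is reached from it by successively flipping a corner $v-e_1-e_2$ to $v$. Let $A$ and $B$ be the horizontal and vertical increments at that corner before the flip. By \eqref{e:rec}, the flip replaces them by $\xi_v+(A-B)^+$ and $\xi_v+(B-A)^+$, and it adds the dual weight $\hat\xi_v=\min\{A,B\}$. As $\xi_v$ is independent of all the earlier variables, Lemma~\ref{l:burke} gives the induction step.
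\end{proof}

Some staircase passes through all of $\LL_t\cap\Lambda$. Hence Proposition~\ref{p:stat}(a) holds whenever $h^-$ is $(\frac12+\eps)$-stationary and $h^+$ is $(\frac12-\eps)$-stationary. We now construct such a pair that also satisfies (b).

\subsection{Coupling and independence}

The construction is the queueing coupling of \cite{FS}, written inside a finite rectangle. The identity on unit squares below is the local move of the RSK correspondence \cite{NY}.

Let $W$ be $(\frac12+\eps)$-stationary, with dual weights $\hat\xi$. Let $V$ solve \eqref{e:rec} with $\hat\xi$ in place of $\xi$, from boundary values distributed as for a $(\frac12-\eps)$-stationary function. Let $Q_0\sim\Exp(2\eps)$. We take $Q_0$, the boundary values of $V$, those of $W$, and the weights $\xi$ to be independent.

Give each edge $(y,y')$ the label $V(y')-W(y)$. Set $g(o)=V(o)-W(o)+Q_0$. For $z\in\Lambda$, let $g(z)$ be the maximum of $g(o)$ and the labels along a down-right path from $o$ to $z$. This does not depend on the path. Indeed, consider the unit square with upper right corner $v$, and write $v'=v-e_1$ and $v''=v-e_2$. The largest labels on the two routes from $v'$ to $v''$ are
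\[
\max\{V(v'),V(v'')\}-W(v-e_1-e_2)\qquad\text{and}\qquad V(v)-\min\{W(v'),W(v'')\},
\]
and these are equal by the recursion for $V$. We set $U=W+g$, and take $(h^-,h^+)=(W,U)$.

\medskip\noindent\emph{$U$ is a height function.}
In the same square, $g(v)=\max\{g(v'),V(v)-W(v')\}$ and $U(v'')=\max\{W(v'')+g(v),V(v)\}$. Therefore
\[
\max\{U(v'),U(v'')\}=\max\{W(v')+g(v'),\,V(v),\,W(v'')+g(v)\}=g(v)+\max\{W(v'),W(v'')\}.
\]
Adding $\xi_v$ gives \eqref{e:rec} for $U$.

\medskip\noindent\emph{$U$ is $(\frac12-\eps)$-stationary.}
Let $Q=U-V$, so that $Q(o)=Q_0$. For a step from $z$ to $z'$, the definition of $g$ gives
\begin{equation}\label{e:queue}
\begin{aligned}
z'=z+e_1:&\qquad\Delta U=\Delta W+(\Delta V-Q(z))^+,&\quad Q(z')&=\Delta W+(Q(z)-\Delta V)^+,\\
z'=z-e_2:&\qquad\Delta U=\min\{\Delta W,Q(z)\},&\quad Q(z')&=\Delta V+(Q(z)-\Delta W)^+.
\end{aligned}
\end{equation}
Follow the boundary from $o$, and apply Lemma~\ref{l:burke} with $\alpha=\frac12-\eps$ and $\beta=2\eps$ at every step. For a horizontal step take $(A,B,Y)=(\Delta V,Q(z),\Delta W)$, and for a vertical step take $(A,B,Y)=(\Delta W,Q(z),\Delta V)$. By induction, the current value of $Q$ has law $\Exp(2\eps)$, and it and the increments of $U$ found so far are mutually independent. These increments have rate $\frac12-\eps$ on horizontal edges and $\frac12+\eps$ on vertical edges. The boundary values of $U$ are functions of $Q_0$ and the boundary values of $V$ and $W$. So the boundary values of $(W,U)$ are independent of the weights.

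\begin{proof}[Proof of Proposition~\ref{p:stat}(b)]
Let $P$ be a staircase through all of $\LL_t\cap\Lambda$. By \eqref{e:queue}, the increments of $U$ along $P$ before $z$ are functions of $Q_0$, the values of $V$ on $P$, and the increments of $W$ along $P$ before $z$. The values of $V$ on $P$ are determined by its boundary values and the dual weights on or below $P$. By Lemma~\ref{l:stair}, all these variables together are independent of the increments of $W$ along $P$ after $z$.
\end{proof}

\subsection{Direction of backward paths}

We follow the argument of \cite{EJS}, which is based on an identity of Rains \cite{Rai}.

\begin{proof}[Proof of Proposition~\ref{p:stat}(c)]
By symmetry it suffices to treat a $\rho$-stationary $h$ with $\rho=\frac12+\eps$. Let $u=v-(m_1,m_2)$, where $m_1,m_2\ge1$ and $m_1+m_2=t$. By Lemma~\ref{l:stair}, the restriction of $h$ to the rectangle with corners $u$ and $v$ is $\rho$-stationary. If $\pi_v$ passes strictly to the right of $u$, then it first meets the boundary of this rectangle on the south side. If it passes strictly to the left, then it first meets the west side.

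For $\alpha,\beta\in(0,1)$, rescale the increments on the south side to have rate $\alpha$, and those on the west side to have rate $1-\beta$. Let $G(\alpha,\beta)$ be the resulting value of $h(v)-h(u)$. It is the sum of the increments along the south and east sides. Tilting the south increments by $e^{(\alpha-\beta)\Delta h}$ changes their rate to $\beta$ and produces a factor $(\alpha/\beta)^{m_1}$. After the tilt, the east increments are i.i.d.\ $\Exp(1-\beta)$ by Lemma~\ref{l:stair}. Hence
\begin{equation}\label{e:rains}
\E\,e^{(\alpha-\beta)G(\alpha,\beta)}=\Big(\frac\alpha\beta\Big)^{m_1}\Big(\frac{1-\beta}{1-\alpha}\Big)^{m_2}=\exp\int_\beta^\alpha\psi(p)\,dp,\qquad\psi(p)=\frac{m_1}p+\frac{m_2}{1-p}.
\end{equation}

We can write $G(\alpha,\beta)=\max\{G_S(\alpha),G_W(\beta)\}$, where the two terms are the best weights of paths from $u$ to $v$ that begin along the south and the west side, boundary increments included. Here $G_S$ is decreasing and $G_W$ is increasing. Let $\delta=\eps/8$. If $\pi_v$ first meets the south side, then $G_S(\rho)\ge G_W(\rho)$, and so $G(\rho-\delta,\rho-2\delta)=G(\rho-\delta,\rho)$. By the Cauchy--Schwarz inequality and \eqref{e:rains},
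\[
\PP[\text{south}]^2\le\E\,e^{\delta G(\rho-\delta,\rho-2\delta)}\;\E\,e^{-\delta G(\rho-\delta,\rho)}\le\exp\Big(-\delta^2\min_{[\rho-2\delta,\rho]}\psi'\Big).
\]
Exchanging the two coordinates gives $\PP[\text{west}]^2\le\exp\big(\delta^2\max_{[\rho,\rho+2\delta]}\psi'\big)$.

The vertex $u$ is at distance $D=m_1-m_2$ to the left of $v$. For $p=\frac12+\eta$,
\[
\psi'(p)=\frac{\eta t-D(\frac14+\eta^2)}{p^2(1-p)^2},
\]
and on the two intervals above we have $\frac34\eps\le\eta\le\frac54\eps\le\frac18$. We may assume that $\eps^3t\ge1$, since otherwise the claim is trivial. Then $\eps t\ge100$, so we can choose $u$ with $\eps t\le D\le2\eps t$. For this choice $\psi'\ge\eps t$, so $\pi_v$ moves left by less than $\eps t$ with probability at most $e^{-\eps^3t/128}$. We can also choose $u$ with $7\eps t\le D\le8\eps t$. Then $\psi'\le-\eps t$, so $\pi_v$ moves left by more than $8\eps t$ with probability at most $e^{-\eps^3t/128}$.
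\end{proof}

\end{document}
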